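\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}\def\cI{\mathcal{I}}\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}\def\cV{\mathcal{V}}
\def\CO{\mathcal{CO}}\def\fuk{\mathcal{F}uk}\def\w{\omega}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\KS}{KS}
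\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[Finite generation and reconstruction for symplectic tori]{Finite generation of Fukaya categories and reconstruction of linear symplectic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a linear symplectic torus is determined, among all linear symplectic tori, by the Morita class of its Fukaya category whenever that category has a non-zero split generator. This happens exactly when the torus is polarizable and contains one Lagrangian brane; no Lagrangian fibration is needed. The result extends Wu's theorem on special isogenous tori. We also answer Wu's question in the negative: in every dimension $2n\ge4$ there are uncountably many non-symplectomorphic linear tori with the same non-zero derived Fukaya category.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much of a symplectic torus can be read off from its Fukaya category. A \textit{linear symplectic torus} is a quotient $M=V/\Gamma$ of a symplectic vector space $(V,\w)$ by a full lattice. Mirror symmetry for such tori goes back to Fukaya \cite{Fu02} and Kontsevich--Soibelman \cite{KS01}. Abouzaid and Smith \cite{AS10} computed the whole Fukaya category for products of two-tori. Later Abouzaid \cite{AbF,AbH} embedded the Fukaya category of any torus with a linear Lagrangian fibration into twisted sheaves on a rigid analytic mirror.

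The reconstruction problem was taken up by Wu \cite{Wu}. He proved mirror symmetry for \textit{special isogenous tori}, which are certain finite quotients of products of two-tori. Using the criterion of Orlov and Polishchuk \cite{Or02,Po96} for derived equivalence of abelian varieties, he deduced that two special isogenous tori with equivalent derived Fukaya categories are symplectomorphic \cite[Theorem 1.5]{Wu}. He then asked whether the same holds for all linear symplectic tori \cite[Question 1.6]{Wu}.

Even with the later mirror theorems, that method only compares two tori which are both mirror to abelian varieties. Our main theorem assumes nothing about the second torus, and requires no mirror for the first.

\begin{thm}\label{t:main}
Let $M$ and $M'$ be linear symplectic tori, and suppose that $D^\pi\fuk(M)$ has a non-zero split generator. If $\fuk(M)$ and $\fuk(M')$ are Morita equivalent over the Novikov field $\Lambda$, then $M$ and $M'$ are linearly symplectomorphic.

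If $M$ also contains a linear Lagrangian subtorus, it suffices that $D^\pi\fuk(M)$ and $D^\pi\fuk(M')$ be equivalent as $\Lambda$-linear triangulated categories.
\end{thm}

We next determine when the hypothesis holds. Call $M$ \textit{polarizable} if there is $\phi\in\End(\Gamma)$ such that $\w(\cdot,\phi\,\cdot)$ is symmetric and positive definite on $V$.

\begin{thm}\label{t:gen}
For a linear symplectic torus $M$ the following are equivalent.
\begin{enumerate}[(a)]
\item $D^\pi\fuk(M)$ has a non-zero split generator.
\item $\fuk(M)$ is non-empty and homologically smooth.
\item $M$ is polarizable and contains a Lagrangian brane.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:examples}
Theorem \ref{t:main} applies to every polarizable torus which contains a linear Lagrangian subtorus, and to every polarizable four-torus.
\end{cor}

The first class contains all tori finitely covered by products of two-tori, hence all special isogenous tori and all tori with rational $\w$. It also contains $(\R^{2n}/\Z^{2n},\sum Q_{ij}ds_i\wedge dt_j)$ for every positive definite symmetric real matrix $Q$. The second class contains tori with no linear Lagrangian subtorus at all (Example \ref{ex:weil}).

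Without finite generation, reconstruction fails. Consider forms on $\R^{2n}/\Z^{2n}$ of the shape
\begin{equation}\label{e:fibred}
\w=\sum_{i,j}Q_{ij}\,ds_i\wedge dt_j+\sum_{i<j}b_{ij}\,ds_i\wedge ds_j .
\end{equation}

\begin{thm}\label{t:no}
Let $n\ge2$, and let $M=(\R^{2n}/\Z^{2n},\w)$ be a linear symplectic torus.
\begin{enumerate}
\item Suppose $\w$ is as in \eqref{e:fibred}, with the $Q_{ij}$ and $b_{ij}$ algebraically independent over $\Q$. Then $\fuk(M)$ is Morita equivalent to an orthogonal sum of $2^{\aleph_0}$ copies of the formal exterior algebra on $n$ generators of degree one.
\item Suppose the $n(2n-1)$ coefficients of $\w$ are linearly independent over $\Q$. Then $M$ contains no Lagrangian brane, so $D^\pi\fuk(M)=0$.
\end{enumerate}
Each family contains uncountably many pairwise non-symplectomorphic tori of the same volume. In particular Wu's question has a negative answer in every dimension $2n\ge4$.
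\end{thm}

To prove Theorem \ref{t:main} we recover three things from the category. The ring $H^*(M;\Lambda)$ is its Hochschild cohomology, by Ganatra \cite{Ga16}. The class $[\w]$ is a Kodaira--Spencer class, as in Perutz--Sheridan \cite{PS}. The new point is to recover the lattice $H^1(M;\Z)$, as the set of derivatives of analytic circles in the group of autoequivalences. The use of this group as an invariant follows Rouquier \cite{Ro}, and the action of rank one local systems on Fukaya categories has been exploited in \cite{SeF,AuS,Ka}.

For Theorem \ref{t:gen} we produce generators from a single brane by linear correspondences, using the fact that a torus covers itself. The implication (a)$\Rightarrow$(c) is in the spirit of the results of \cite{BV,TV08} on non-algebraic complex manifolds.

Theorem \ref{t:no}(1) is modelled on the scarcity of sheaves on generic complex tori \cite{Ve}. For (2) we deform the symplectic form, a device used for Maslov zero Lagrangian tori in \cite{SS,EV}. When $n=2$, (2) can also be extracted from \cite{AS10,EV}.

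We do not settle the following points.

\begin{question}
Does every linear torus outside the class of Theorem \ref{t:gen} share its derived Fukaya category with a non-symplectomorphic one? Does every polarizable torus of dimension at least six contain a brane? Does a triangulated equivalence always suffice in Theorem \ref{t:main}?
\end{question}

\textbf{Notation:}
\begin{itemize}
\item $\Lambda=\{\sum a_iT^{\lambda_i}: a_i\in\C,\ \lambda_i\in\R,\ \lambda_i\to+\infty\}$. It is complete and algebraically closed. Its valuation is $\val$, and $U_\Lambda=\val^{-1}(0)$. All categories are $\Lambda$-linear.
\item $D^\pi\cA=H^0(\Pi Tw\cA)$. A \textit{Morita equivalence} is a quasi-equivalence of the split-closed triangulated envelopes $\Pi Tw$.
\item $M^-=(M,-\w)$. A subspace of $V$ is \textit{rational} if it is spanned by elements of $\Gamma$.
\end{itemize}

\textbf{Standing Assumption:} Tori carry their translation invariant grading. A \textit{brane} is a closed connected embedded Lagrangian $L$ with a $\Z$-grading, a spin structure, and a tame almost complex structure $J_L$ for which $L$ bounds no non-constant holomorphic disc. Branes are the objects of $\fuk(M)$, as in \cite{AbH}.

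\section{Algebraic preliminaries}

This section contains the algebra and the rigid analytic geometry that we need. No Floer theory is involved.

\subsection{Reminder on smooth categories}\label{s:smooth}

An $A_\infty$-category $\cA$ is \textit{(homologically) smooth} if its diagonal bimodule $\Delta_\cA$ is perfect, that is, split generated by the bimodules $hom(L,-)\otimes hom(-,K)$. This is a Morita invariant property. Only finitely many $L,K$ are needed, and evaluating one variable at an arbitrary object shows that they split generate $\cA$.

\begin{lem}\label{l:sep}
Let $\iota:\cA\to\cB$ be an $A_\infty$-functor, and let $\cS\subset\cB$ be a smooth full subcategory which split generates $\cB$. Suppose that $\Delta_\cA$ is a direct summand of $\iota^*\Delta_\cB$, and that the $\cA$-modules $hom(S,\iota-)$ and $hom(\iota-,S)$ are perfect for all $S\in\cS$. Then $\cA$ is smooth.
\end{lem}

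\begin{proof}
$\Delta_\cB$ is split generated by the bimodules $hom(S,-)\otimes hom(-,S')$ with $S,S'\in\cS$. These pull back to perfect bimodules. So $\iota^*\Delta_\cB$ and its summand $\Delta_\cA$ are perfect.
\end{proof}

We use three Morita invariants. The first is the ring $HH^*(\cA)=\Ext^*(\Delta_\cA,\Delta_\cA)$. The second is the class $\KS(\cA)\in HH^2(\cA)$ obtained by applying $T\partial_T$ to the structure constants of $\cA$ in any basis; see \cite{Sh} for its invariance. The third is the following group.

\begin{thm}[{To\"en--Vaqui\'e \cite[Section 3]{TV07}}]\label{t:TV}
Let $\cA$ be smooth and proper, with $HH^{<0}(\cA)=0$ and $HH^0(\cA)=\Lambda$. The sheaf of isomorphism classes of invertible $\cA$-bimodules, on commutative $\Lambda$-algebras, is a group scheme locally of finite type.
\end{thm}

We write $G(\cA)$ for its identity component, a smooth connected algebraic group. Its Lie algebra is the space $HH^1(\cA)$ of first order deformations of $\Delta_\cA$.

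\subsection{Finite group actions}

Let a finite abelian group $C$ act strictly on $\cA$. The \textit{orbit category} $\cA/C$ has the same objects as $\cA$, and morphism spaces $\bigoplus_{g\in C}hom(L,gK)$.

\begin{lem}\label{l:orbit}\hfill
\begin{enumerate}
\item If $\cA$ is smooth, so is $\cA/C$.
\item Suppose that $HH^0(\cA)=\Lambda$, that $C=\ip{g}\ne1$, and that $g$ is isomorphic to the identity functor. Then $\dim HH^0(\cA/C)\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\cB=\cA/C$. The bimodule $\cB\otimes_\cA\cB$ induced from $\Delta_\cA$ carries a $C$-action with coinvariants $\Delta_\cB$. In characteristic zero the coinvariants are a direct summand. This gives (1) and, by adjunction, the usual formula
$$HH^*(\cB)=\Big(\bigoplus_{h\in C}\Ext^*(id_\cA,h)\Big)^C,$$
where $C$ acts by conjugation.

In (2), $\Ext^0(id_\cA,g)$ is a line spanned by a natural isomorphism $\psi$, and $g$ acts on it by a scalar. Naturality with respect to $\psi_L:L\to gL$ gives $g(\psi_L)\psi_L=\psi_{gL}\psi_L$. So $g(\psi_L)=\psi_{gL}$, and the scalar is $1$. Thus both $h=1$ and $h=g$ contribute to $HH^0(\cB)$.
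\end{proof}

\subsection{Affinoid tori in algebraic groups}

Let $U^m=\operatorname{Sp}\Lambda\ip{z_1^{\pm1},\dots,z_m^{\pm1}}$ be the affinoid group with points $U_\Lambda^m$. Its monomial cocharacters $U^1\to U^m$ form a lattice $\Z^m\subset\Lie U^m$.

\begin{lem}\label{l:subgroup}
A smooth closed analytic subgroup $H\subset U^m$ of positive dimension contains the image of a non-zero monomial cocharacter.
\end{lem}

\begin{proof}
We may assume $H$ connected. We first show that $H$ has infinitely many torsion points.

If not, the $p$-th power map of $H$ is injective for some prime $p$. It is finite and \'etale, hence an automorphism. So each $z_i|_H$ has $p^j$-th roots for all $j$, of absolute value one everywhere. The reduction $\widetilde R$ of $\cO(H)$ is a reduced $\C$-algebra of finite type, in which $z_i$ is then an infinitely $p$-divisible unit. The units of an irreducible complex variety modulo constants form a finitely generated free abelian group. Hence $z_i$ is constant on each component of $\operatorname{Spec}\widetilde R$.

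A map of affinoid algebras is finite if and only if its reduction is finite \cite[6.3.5]{BGR}. Applied to $\cO(U^m)\to\cO(H)$, this shows that $\widetilde R$ is finite over $\C$. Applied to $\Lambda\to\cO(H)$, it then gives $\dim H=0$, a contradiction.

So $H$ contains an infinite subgroup $S\subset(\C^*)^m$. The Zariski closure of $S$ in $(\C^*)^m$ contains the image of a non-zero cocharacter $\mu$. Any $f\in\cO(U^m)$ is a series $\sum T^{\lambda_i}f_i$ with distinct exponents and $f_i\in\C[z^{\pm1}]$. If $f$ vanishes on $H$, then every $f_i$ vanishes on $S$, so $f\circ\mu=0$.
\end{proof}

For an algebraic group $G$ over $\Lambda$, put
$$X_*(G)=\{d\lambda(z\partial_z)\ :\ \lambda:U^1\to G^{an}\text{ an analytic homomorphism}\}\subset\Lie G.$$

\begin{prop}\label{p:lattice}
Let $G$ be connected. Let $\rho:U^d\to G^{an}$ be an analytic homomorphism which is injective on torsion points and bijective on Lie algebras. Then $X_*(G)=d\rho(\Z^d)$.
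\end{prop}

\begin{proof}
The inclusion $\supset$ is clear. As $\Lie G$ is abelian, $G$ is commutative. Given $\lambda$, the product $\rho\cdot\lambda:U^d\times U^1\to G^{an}$ is therefore a smooth homomorphism with one-dimensional kernel. Lemma \ref{l:subgroup} gives $(\mu,k)\ne0$ in $\Z^d\times\Z$ with $\rho(\mu(z))=\lambda(z^k)$. Here $k\neq0$, because $d\rho$ is injective.

Now $\rho\circ\mu$ kills the $k$-th roots of unity, and by the hypothesis on torsion so does $\mu$. Thus $\mu=k\nu$ with $\nu\in\Z^d$, and $d\lambda(z\partial_z)=d\rho(\nu)$.
\end{proof}

\subsection{Twisted sheaves on analytic tori}\label{s:analytic}

Let $\Gamma_B$ and $\Gamma_F$ be lattices of rank $d$, with a pairing $\ip{\ ,\ }:\Gamma_B\times\Gamma_F\to\R$ which is perfect over $\R$. Put $\widetilde B=\Gamma_B\otimes\R$. Let $\T=\Hom(\Gamma_F,\Lambda^*)$ be the analytic torus with characters $z^m$, $m\in\Gamma_F$. It has a valuation map $\val:\T\to\widetilde B$. An element $\gamma\in\Gamma_B$ acts by $z^m\mapsto T^{\ip{\gamma,m}}z^m$, and we set $Y=\T/\Gamma_B$.

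A real alternating form $b$ on $\Gamma_B$ gives a cocycle $\alpha(\gamma,\delta)=T^{b(\gamma,\delta)/2}$. An \textit{$\alpha$-twisted sheaf} on $Y$ is a sheaf on $\T$ with a projective action of $\Gamma_B$ with this cocycle.

For an integral affine function $a=c+\ip{\cdot,m}$ put $\exp a=T^cz^m$. Let $h$ be a function on $\widetilde B$ such that $h(\cdot+\gamma)-h$ is integral affine for all $\gamma\in\Gamma_B$. The factors of automorphy $\exp(h(\cdot+\gamma)-h)$ define a line bundle $\cO(h)$ on $Y$. This applies in particular to every linear function $h$.

A \textit{Riemann form} is a homomorphism $\phi:\Gamma_B\to\Gamma_F$ with $\ip{\cdot,\phi\,\cdot}$ symmetric and positive definite on $\widetilde B$. We use these standard facts.
\begin{enumerate}[(T1)]
\item Line bundles on $\T$ are trivial, and the units of $\cO(\T)$ are the monomials $cz^m$. If there is a Riemann form, $Y$ is an abelian variety. If $h$ is a definite quadratic form, $\cO(h)$ or its inverse is ample. See \cite[Chapter 6]{FP}.
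\item If $Z\subset\T$ is closed analytic of pure dimension $k$, then $\val(Z)$ is a locally finite polyhedral complex of pure dimension $k$ with rational slopes \cite{Gu}. It is balanced for its canonical positive integer weights \cite[Section 9]{GJR}.
\end{enumerate}

\begin{prop}\label{p:riemann}
Let $\cG$ be a twisted perfect complex whose support is all of $Y$. Suppose that $\cG\otimes\cO(l)$ is split generated by $\cG$ for every linear function $l$. Then there is a Riemann form.
\end{prop}

\begin{proof}
In the abelian category of twisted coherent sheaves modulo those of rank zero, every object has finite length. Let $\Sigma$ be the set of isomorphism classes of simple factors of the cohomology sheaves of $\cG$. It is finite and non-empty.

The complexes all of whose factors lie in $\Sigma$ form a thick subcategory. So the group of linear functions acts on $\Sigma$ by tensor product. This group is divisible, so it acts trivially. Take $S\in\Sigma$, of rank $r$. The determinant of an isomorphism $S\cong S\otimes\cO(l/r)$ in the quotient category is a non-zero meromorphic section of $\cO(l)$. Thus every $\cO(l)$ has such a section.

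Choose $l$, outside a countable union of hyperplanes, so that
\begin{equation}\label{e:l}
l(\gamma)\notin\ip{\gamma,\Gamma_F}\quad\text{for all }0\neq\gamma\in\Gamma_B .
\end{equation}
We have a meromorphic function $f\ne0$ on $\T$ with $\gamma^*f=T^{l(\gamma)}f$. Its polar divisor is $\Gamma_B$-invariant. By (T1) it is the divisor of an entire function $\theta=\sum a_mz^m$. Then $\theta'=f\theta$ is entire, and
$$\gamma^*\theta=c_\gamma z^{\psi\gamma}\theta,\qquad \gamma^*\theta'=T^{l(\gamma)}c_\gamma z^{\psi\gamma}\theta'$$
for constants $c_\gamma$ and a homomorphism $\psi:\Gamma_B\to\Gamma_F$.

The concave function $v(\xi)=\min_m(\val a_m+\ip{\xi,m})$ satisfies
$$v(\xi+\gamma)=v(\xi)+\val c_\gamma+\ip{\xi,\psi\gamma}.$$
Hence $\ip{\delta,\psi\gamma}=v(\gamma+\delta)-v(\gamma)-v(\delta)+v(0)$. This form is symmetric, and concavity makes it negative semidefinite. Its radical is $\ker\psi\otimes\R$.

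Suppose $\psi\gamma=0$. Take monomials $z^m$ and $z^{m'}$ occurring in $\theta$ and $\theta'$. Then $T^{\ip{\gamma,m}}=c_\gamma$ and $T^{\ip{\gamma,m'}}=T^{l(\gamma)}c_\gamma$. So $l(\gamma)=\ip{\gamma,m'-m}$, and $\gamma=0$ by \eqref{e:l}. Therefore $-\psi$ is a Riemann form.
\end{proof}

\begin{prop}\label{p:finite}
Let $d\ge2$. Suppose that, in some bases, the entries of the matrix $Q$ of the pairing and the entries $b_{ij}$, $i<j$, are algebraically independent over $\Q$. Then every $\alpha$-twisted coherent sheaf on $Y$ has finite support.
\end{prop}

\begin{proof}
Suppose the sheaf has rank $r>0$. Its determinant is an $\alpha^r$-twisted line bundle. By (T1) this is given by monomials $u_\gamma=c_\gamma z^{m(\gamma)}$ with $u_\gamma\cdot\gamma^*u_\delta=T^{rb(\gamma,\delta)/2}u_{\gamma+\delta}$. Exchanging $\gamma$ and $\delta$ gives
$$r\,b(\gamma,\delta)=\ip{\gamma,m(\delta)}-\ip{\delta,m(\gamma)}.$$
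Then $rb_{12}$ is an integer combination of the $Q_{ij}$, which is excluded.

Suppose the support has dimension $k$ with $0<k<d$. Let $Z\subset\T$ be the union of the $k$-dimensional components of its lift. We use the tropical cycle class, as in \cite{Zh}. Identify $\widetilde B=\Hom(\Gamma_F,\R)=\R^d$, so that $\Gamma_B=P\Z^d$ with $P=Q^t$. Orient the finitely many $k$-cells $\sigma$ of $\val(Z)/\Gamma_B$. Let $w_\sigma>0$ be their weights and $n_\sigma\in\bigwedge^k\Z^d$ their primitive tangent $k$-vectors.

Balancing says that $\sum w_\sigma\,\sigma\otimes n_\sigma$ is a cycle on $\R^d/\Gamma_B$ with coefficients in $\bigwedge^k\Z^d$. Its class lies in $\bigwedge^k(P\Z^d)\otimes\bigwedge^k\Z^d$. Integrating constant forms shows that this class is $\sum w_\sigma\operatorname{vol}(\sigma)\,n_\sigma\otimes n_\sigma$, which is symmetric and non-zero. So there is an integer matrix $A\ne0$ with $(\bigwedge^kP)A$ symmetric.

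By algebraic independence, $(\bigwedge^kP')A$ is symmetric for every complex matrix $P'$. The matrices $\bigwedge^kP'$ span the full matrix algebra, because $\bigwedge^k\C^d$ is an irreducible representation of $GL_d$. So $E_{ij}A$ is symmetric for every matrix unit $E_{ij}$. This forces $A_{jl}=0$ whenever $l\neq i$. As $\binom dk\ge2$ we get $A=0$, a contradiction.
\end{proof}

\section{Floer theory on linear tori}

\subsection{Review of the Fukaya category}

We define $\fuk(M)$ by perturbation data as in \cite{SeB}, using $J_L$ along boundary components labelled $L$. A polygon $u$ has weight $T^{\w(u)}$, where $\w(u)=\int u^*\w$. Allowing rank one $U_\Lambda$-local systems gives a larger category $\fuk^{loc}(M)$, which is only an auxiliary tool. A disconnected Lagrangian stands for the direct sum of its components.

We have $HF^*(L,L)\cong H^*(L;\Lambda)$ as rings, so every brane is a non-zero object. An exact isotopy through branes $(L_t,J_t)$ does not change the isomorphism class. Also $\fuk(M^-)\simeq\fuk(M)^{op}$.

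We quote two general theorems. Their sources work variously with exact, monotone or tautologically unobstructed Lagrangians, or with virtual techniques. We use them only under the Standing Assumption, where neither discs nor spheres can bubble.

\begin{thm}[{Ganatra \cite[Section 1]{Ga16}}]\label{t:auto}
A non-empty smooth full subcategory $\cA\subset\fuk^{loc}(M)$ split generates, and the closed-open map $\CO:H^*(M;\Lambda)\to HH^*(\cA)$ is an isomorphism of graded rings.
\end{thm}

\begin{thm}[K\"unneth functor and geometric composition]\label{t:kunneth}\hfill
\begin{enumerate}
\item There is a fully faithful functor $\fuk(M_1)\otimes\fuk(M_2)\to\Pi Tw\,\fuk(M_1\times M_2)$ which sends $(L,K)$ to $L\times K$.
\item Let $g:M_2\to M_1$ be an affine symplectic covering, with graph $S_g\subset M_1^-\times M_2$. For a brane $L$ of $M_1^-$, the modules $K\mapsto hom(S_g,L\times K)$ and $K\mapsto hom(L\times K,S_g)$ are represented by $g^{-1}(L)$, with suitable brane structures.
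\end{enumerate}
\end{thm}

For (1) see \cite{Am} and \cite[Section 16]{Fu17}, and \cite{GPS} for the construction in the absence of bubbling. Part (2) is the simplest case of the composition theorem for Lagrangian correspondences \cite{WW,Fu17}. Indeed a strip in $M_1^-\times M_2$ unfolds along $S_g$ to a strip in $M_2$, once its first component is lifted through $g$.

\subsection{Finite coverings}

The next lemma is a form of the lifting result of Ritter and Smith \cite{RS}.

\begin{lem}\label{l:cover}
Let $\cA\subset\fuk(M)$ be a non-empty smooth full subcategory.
\begin{enumerate}
\item If $\pi:\widetilde M\to M$ is a finite connected covering, the components of the $\pi^{-1}(L)$, $L\in\cA$, form a smooth subcategory of $\fuk(\widetilde M)$.
\item If $\chi:\Gamma\to\C^*$ is a non-trivial character of finite order, the autoequivalence $\otimes\chi$ of $\fuk^{loc}(M)$ is not isomorphic to the identity.
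\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be the character group of the deck group of $\pi$. It acts strictly on the category $\cA'$ with objects $L\otimes\chi$, where $L\in\cA$ and $\chi\in C$. By Theorem \ref{t:auto}, $\cA'$ is Morita equivalent to $\cA$, hence smooth.

On $\widetilde M$ use the lifted perturbation data, which are still regular. Chords and polygons upstairs are then exactly the lifts of those downstairs. The functions on the set of lifts of a chord form the fibre of the local system of algebras $\pi_*\Lambda=\bigoplus_{\chi\in C}\chi$. So
$$hom(\pi^{-1}L,\pi^{-1}K)=\bigoplus_{\chi\in C}hom(L,K\otimes\chi),$$
compatibly with all compositions. The preimages thus form the orbit category $\cA'/C$, and (1) follows from Lemma \ref{l:orbit}(1).

For (2), take the covering with $C=\ip{\chi}$. Theorem \ref{t:auto} gives $HH^0(\cA')=\Lambda$ and $HH^0(\cA'/C)=H^0(\widetilde M;\Lambda)=\Lambda$. Now apply Lemma \ref{l:orbit}(2).
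\end{proof}

\subsection{Two divisor equations}

Regard a polygon with one distinguished input as a map $u$ from $\R\times[0,1]$. That input and the output are the two ends, and the other inputs are punctures on the upper and lower boundary. Let $\ell_u=u(\cdot,\frac12)$ be the \textit{middle path}. Fix paths from a base point to the midpoints of all chords. They close $\ell_u$ up to a class $[\ell_u]\in\Gamma$, which is locally constant in $u$ and additive under breaking.

Let $U=\Hom(\Gamma,U_\Lambda)\cong U^{2n}$. Its Lie algebra is $H^1(M;\Lambda)$, and its cocharacter lattice is $H^1(M;\Z)$. Inserting the weights $z^{[\ell_u]}$ in the structure maps of the diagonal bimodule defines a family of bimodules $P$ over $\cO(U)$. The sums converge by Gromov compactness. The middle path is homotopic to the upper boundary path, so the fibre $P_\chi$ is the graph of the functor $\otimes\chi$, for the appropriate orientation of $\ell_u$.

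Both parts of the next lemma are well known in other models of the Fukaya category. We include a proof, since (2) is stated as an axiom in \cite{PS}.

\begin{lem}\label{l:divisor}
Up to signs depending only on conventions:
\begin{enumerate}
\item the derivative of $P$ at $1\in U$ in the direction $\xi\in H^1(M;\Lambda)$ is $\CO(\xi)$;
\item $\KS(\fuk(M))=\CO([\w])$.
\end{enumerate}
\end{lem}

\begin{proof}
As an endomorphism of the diagonal bimodule, $\CO(\eta)$ is given by the two-pointed closed-open map \cite[Section 5]{Ga13}. It counts polygons together with a point of the middle line which maps to a cycle dual to $\eta$. This point never approaches the boundary, so we may use the perturbation data of the $A_\infty$-structure itself. A generic translate of the cycle gives transversality.

For $k=\deg\eta\in\{1,2\}$ this means the following. The paths $\ell_u$ sweep out a $k$-chain as $u$ runs over a compactified moduli space of dimension $k-1$. We evaluate a cocycle representing $\eta$ on this chain, with weight $T^{\w(u)}$. Cohomologous cocycles give homotopic bimodule maps. For $k=1$ we obtain the count of rigid polygons with weight $\xi([\ell_u])T^{\w(u)}$, which proves (1).

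For (2), use the cocycle given by integrating $\w$. Let $\w_+(u)$ be the integral of $u^*\w$ over the upper half of the strip. The boundary conditions are Lagrangian and the asymptotic chords are fixed. So, by Stokes' theorem, the area swept out by $\ell_u$ over a one-dimensional moduli space is the signed sum of the limits of $\w_+$ at its boundary points. These are of three kinds.
\begin{itemize}
\item The strip breaks into two strips. The limit is the sum of their values of $\w_+$.
\item A polygon splits off the lower boundary. The limit is $\w_+$ of the remaining strip.
\item A polygon $u'$ splits off the upper boundary. The limit is $\w_+$ of the remaining strip, plus $\w(u')$.
\end{itemize}
The terms involving $\w_+$ make up the differential of the bimodule pre-morphism which counts rigid polygons with weight $\w_+(u)T^{\w(u)}$. Since $\w(u')T^{\w(u')}=T\partial_TT^{\w(u')}$, the other terms make up
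$$\sum\pm\mu\big(\dots,(T\partial_T\mu)(\dots),\dots,\underline a,\dots\big),$$
where $\underline a$ is the distinguished input. This is the bimodule map which corresponds to the Hochschild cocycle $T\partial_T\mu$.
\end{proof}

\subsection{The family Floer functor}\label{s:family}

Let $F\subset V$ be a rational Lagrangian subspace. Put $\Gamma_F=\Gamma\cap F$ and $\Gamma_B=\Gamma/\Gamma_F$, paired by $\w$. Let $b$ be the restriction of $\w$ to a complement of $\Gamma_F$ in $\Gamma$. Section \ref{s:analytic} attaches a pair $(Y,\alpha)$ to these data.

This pair is Abouzaid's mirror of the fibration $M\to B=\widetilde B/\Gamma_B$ \cite[Section 2]{AbI}. To identify the gerbe, correct the chosen complement by $\frac12b$ to a linear Lagrangian section over $\widetilde B$. The deck transformation $\gamma$ moves this section by the differential of $\frac12b(\gamma,\cdot)$, and the coboundary of these functions is $\frac12b(\gamma,\delta)$. Sign conventions may replace $\alpha$ and $\cO(h)$ by their inverses, which affects nothing below.

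\begin{thm}[Abouzaid \cite{AbI,AbF,AbH}]\label{t:family}
There is a fully faithful $A_\infty$-functor $\cE$ from $\fuk(M)$ to $\alpha$-twisted perfect complexes on $Y$. A point of $Y$ over $q\in B$ is a rank one $U_\Lambda$-local system on the fibre over $q$, and the derived fibre of $\cE(L)$ there computes its Floer cohomology with $L$.
\end{thm}

In particular, translating $L$ by $v\in V$ translates the image in $B$ of the support of $\cE(L)$ by $v$ mod $F$.

\begin{lem}\label{l:twist}
Let $h$ be as in Section \ref{s:analytic}, and let $t_h$ be the symplectomorphism of $M$ given by fibrewise addition of $dh$. Then $\cE(t_hL)\cong\cE(L)\otimes\cO(h)$.
\end{lem}

\begin{proof}
To construct $\cE(L)$ one covers $B$ by small polytopes $B_i$ with Lagrangian sections. Over $B_i$ one writes the sheets of a Hamiltonian perturbation of $L$ as graphs of differentials $dg_x$. Each holomorphic curve contributes a monomial, determined by its area and boundary and by the primitives $g_x$ at its two ends.

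Transport all the Floer data by $t_h$. As primitives use $g_x+h_i$, where $h_i$ is a branch of $h$ on $B_i$. The map $t_h$ translates each fibre, so the moduli spaces, areas and signs are unchanged. The function $h_i$ cancels from the differential over $B_i$. The gluing maps and homotopies from $B_i$ to $B_j$ are multiplied by $\exp(h_j-h_i)$, and these are the transition functions of $\cO(h)$.
\end{proof}

\section{A criterion for finite generation}

We now prove Theorem \ref{t:gen}. The implication (b)$\Rightarrow$(a) was noted in Section \ref{s:smooth}.

\subsection{From one brane to a smooth category}

\begin{proof}[Proof of (c)$\Rightarrow$(b)]
Let $\phi$ polarize $M$, and let $L$ be a brane.

\textit{Step 1: a smooth category of linear correspondences.} On $(V\times V,-\w\oplus\w)$ use coordinates $(x,y)=(u-w,u+w)$. The symplectic pairing becomes $2\w(u,w')+2\w(w,u')$. Let $N_0$ be the quotient by the lattice $\{u,w\in\frac12\Gamma\}$, which contains $\Gamma\times\Gamma$.

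Projection to $u$ is a Lagrangian fibration of $N_0$ with $b=0$. It has the Lagrangian sections
$$S_k=\{w=k\phi u\}=t_h^k(S_0),\qquad h(u)=\pm\w(u,\phi u).$$
By Theorem \ref{t:family} and Lemma \ref{l:twist}, $\cE(S_0)$ is a line bundle up to shift, and $\cE(S_k)\cong\cE(S_0)\otimes\cO(h)^k$. By (T1) the mirror is an abelian variety and $\cO(h)^{\pm1}$ is ample. Finitely many powers of an ample bundle split generate the derived category of a smooth projective variety \cite[Theorem 4]{Or09}, and this category is smooth. So finitely many of the $S_k$ form a smooth subcategory of $\fuk(N_0)$. From now on $k$ runs over this finite set.

\textit{Step 2: turning correspondences into maps.} The map $\phi$ has no real eigenvector, since $\w(u,\phi u)>0$ for $u\neq0$. So the tangent space of $S_k$ is $\{x=g_ky\}$, where
\begin{equation}\label{e:cayley}
g_k=(1-k\phi)(1+k\phi)^{-1}.
\end{equation}
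This map is rational, and it is symplectic because its graph is Lagrangian. Choose $m\ge1$ with $g_k(m\Gamma)\subset\Gamma$ for all our $k$. Put $\widetilde M=V/m\Gamma$ and $N=M^-\times\widetilde M$.

Then $N$ covers $N_0$. Each component of the preimage of $S_k$ is the graph of an affine symplectic covering $\widetilde M\to M$ with linear part $g_k$. By Lemma \ref{l:cover}(1) these graphs form a smooth subcategory $\cS$. By Theorem \ref{t:auto} it split generates $\fuk(N)$.

\textit{Step 3: applying the correspondences to $L$.} Theorem \ref{t:kunneth}(1) gives a functor $\iota:\fuk(\widetilde M)\to\Pi Tw\,\fuk(N)$ with $\iota(K)=L\times K$ and
$$\iota^*\Delta\cong H^*(L;\Lambda)\otimes\Delta_{\fuk(\widetilde M)}.$$
This contains $\Delta_{\fuk(\widetilde M)}$ as a summand. By Theorem \ref{t:kunneth}(2), the modules $hom(S,\iota-)$ and $hom(\iota-,S)$ are perfect for $S\in\cS$. Lemma \ref{l:sep} shows that $\fuk(\widetilde M)$ is smooth.

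\textit{Step 4: rescaling.} Division by $m$ identifies $\widetilde M$ with $(M,m^2\w)$. So $\fuk(\widetilde M)$ is obtained from $\fuk(M)$ by the field automorphism $T^\lambda\mapsto T^{m^2\lambda}$. Hence $\fuk(M)$ is smooth.
\end{proof}

\subsection{From a split generator to a polarization}

\begin{proof}[Proof of (a)$\Rightarrow$(c)]
A non-zero split generator is built from finitely many branes $L_1,\dots,L_r$, with $r\ge1$. These split generate both $\fuk(M)$ and $\fuk(M^-)$.

Apply Section \ref{s:family} to $M^-\times M$, with $F$ the diagonal. Identify $\Gamma_F$ with $\Gamma$ by $m\mapsto(m,m)$, and $\Gamma_B$ with $\Gamma$ by $(x,y)\mapsto y-x$. The pairing becomes $\ip{\gamma,m}=\w(\gamma,m)$. So a Riemann form is the same thing as a polarization of $M$.

Put $\cG=\bigoplus_{i,j}\cE(L_i\times L_j)$. By Theorem \ref{t:kunneth}(1), $\cG$ split generates $\cE(L\times K)$ for all branes $L,K$. In particular its support contains the supports of the non-zero objects $\cE(L_1\times(L_1+v))$, $v\in V$. It therefore maps onto $B$, and by (T2) it is all of $Y$.

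For a linear function $l$, the map $t_l$ is translation by some $(v,v)$. It takes products to products. By Lemma \ref{l:twist}, $\cG\otimes\cO(l)$ is split generated by $\cG$. Proposition \ref{p:riemann} now provides a Riemann form.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{c:examples}]
A linear Lagrangian subtorus underlies a brane. It remains to find a brane in a four-torus with a polarization $\phi$. We use hyperk\"ahler rotation.

Let $W$ be the space of constant two-forms $\eta$ with $\eta(\phi x,y)+\eta(x,\phi y)=0$. It is a rational subspace containing $\w$. The map $\phi$ is skew-adjoint for the metric $\w(\cdot,\phi\,\cdot)$. So $J=\phi(-\phi^2)^{-1/2}$ is an $\w$-compatible complex structure, and it is an odd polynomial in $\phi$. Hence all forms in $W$ have type $(1,1)$ for $J$.

The orthogonal complement of $W$ for the wedge product is rational. It contains the real part of a non-zero $(2,0)$-form, which has positive square. So there is an integral constant form $a$ with $a^2>0$ and $a\wedge\w=0$.

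The wedge product has signature $(3,3)$. Choose $\w'$ orthogonal to $\w$ and $a$, with $\w'^2=\w^2$. Then $\w+i\w'$ is a holomorphic two-form for a linear complex structure, for which $a$ or $-a$ is ample. A smooth connected curve $L$ in the very ample class $\pm3a$ satisfies $\w|_L=\w'|_L=0$.

Choose $c>0$ with $c^2a^2=\w^2$. One of the forms $ca\pm i\w'$ is a constant holomorphic volume form for an $\w$-compatible complex structure. It has constant phase on $L$, so $L$ can be graded. The surface $L$ is spin. It bounds no holomorphic disc for generic almost complex structures, because such discs have expected dimension $-1$ \cite[Section 8]{SeQ}.
\end{proof}

Being polarizable and having a rational Lagrangian subspace depend only on $(\Gamma\otimes\Q,\w)$. Both properties hold for two-tori and pass to products. For $\sum Q_{ij}ds_i\wedge dt_j$ with $Q$ symmetric and positive definite, take $\phi(s,t)=(-t,s)$. This justifies the list after Corollary \ref{c:examples}.

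\begin{example}\label{ex:weil}
Every constant K\"ahler form on $\C^2/\Z[i]^2$ is polarized by $\phi=i$. Suppose it lies in no proper rational subspace of $H^{1,1}$. A Lagrangian subtorus would then be annihilated by all of $H^{1,1}$. Its class would be a non-zero class of square zero in the positive definite plane $(H^{2,0}\oplus H^{0,2})_\R$, which is impossible. So this torus has no linear Lagrangian fibration, yet its Fukaya category is smooth and determines it.
\end{example}

\section{Applications to the reconstruction problem}

\subsection{Recovering the lattice}

\begin{prop}\label{p:integral}
If $\cA=\fuk(M)$ is non-empty and smooth, then $X_*(G(\cA))=\CO(H^1(M;\Z))$ inside $HH^1(\cA)$.
\end{prop}

\begin{proof}
By Theorem \ref{t:auto}, $\cA$ is Morita equivalent to $\fuk^{loc}(M)$ and satisfies the hypotheses of Theorem \ref{t:TV}.

The family $P$ takes values in finite free complexes over $\cO(U)$. Since $\cA$ is smooth, $P$ is perfect. Each fibre $P_\chi$ is invertible. So the cones of the unit and counit maps for $P$ and its dual are perfect and vanish at every maximal ideal. Hence they vanish, and $P$ is invertible.

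As $U$ is connected, $P$ defines an analytic map $\rho:U\to G(\cA)^{an}$. On points it is $\chi\mapsto\otimes\chi$, so it is a homomorphism. By Lemma \ref{l:divisor}(1), $d\rho=\pm\CO$ on $H^1(M;\Lambda)$, and this is bijective by Theorem \ref{t:auto}. By Lemma \ref{l:cover}(2), $\rho$ is injective on torsion points. Proposition \ref{p:lattice} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, first part]
By Theorem \ref{t:gen}, $\fuk(M)$ is non-empty and smooth. Hence so is $\fuk(M')$. Through the closed-open maps, the Morita equivalence gives an isomorphism of graded $\Lambda$-algebras
$$\Phi:H^*(M;\Lambda)\to H^*(M';\Lambda).$$
It preserves Kodaira--Spencer classes, so $\Phi[\w]=[\w']$ by Lemma \ref{l:divisor}(2).

In degree one, $\Phi$ is the derivative of an isomorphism $G(\fuk(M))\cong G(\fuk(M'))$. By Proposition \ref{p:integral}, it maps $H^1(M;\Z)$ onto $H^1(M';\Z)$. So there is a linear diffeomorphism $f:M'\to M$ with $f^*=\Phi$ on $H^1$, and hence on the whole cohomology ring. The constant forms $f^*\w$ and $\w'$ are cohomologous, so they are equal.
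\end{proof}

\subsection{Triangulated equivalences}

We need the following form of mirror symmetry. It is a short step from Abouzaid's theorem; compare \cite{PS,Ga16} for the untwisted case.

\begin{lem}\label{l:hms}
Let $M$ be polarizable, with a rational Lagrangian subspace $F$. Then $Y$ is an abelian variety, and $\cE$ induces an equivalence $D^\pi\fuk(M)\simeq D^bCoh(Y,\alpha)$.
\end{lem}

\begin{proof}
We have $\w(f,\phi f)>0$ for $0\ne f\in F$. So $\phi$ induces a rational isomorphism $F\to V/F$, and a suitable integer multiple of its inverse is a Riemann form.

Define $g_t$ by \eqref{e:cayley} for small rational $t>0$. Then $\w(f,g_tf)=-2t\,\w(f,\phi f)+O(t^2|f|^2)$. So $g_tF$ is a rational Lagrangian subspace transverse to $F$. The corresponding subtorus meets each fibre in points of one degree. Up to shift, its mirror is therefore a non-zero twisted vector bundle $\cV$. By rigid GAGA, the target of $\cE$ is the bounded derived category of coherent modules over the Azumaya algebra $\mathcal{E}nd\,\cV$ on the abelian variety $Y$. Its Serre functor is a shift.

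The image $\cI$ of $D^\pi\fuk(M)$ is smooth and proper by Theorem \ref{t:gen}. So it is saturated \cite{BV}, and therefore admissible. By Serre duality the target is the orthogonal sum $\cI\oplus\cI^\perp$. Each skyscraper sheaf is indecomposable and receives a non-zero map from $\cV$, so it lies in $\cI$. Hence $\cI^\perp=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, second part]
By Theorem \ref{t:gen} and Lemma \ref{l:hms}, the categories $\Pi Tw\,\fuk(M)$ and $\Pi Tw\,\fuk(M')$ are both $\Lambda$-linear enhancements of $D^bCoh(Y,\alpha)$. The bounded derived category of an abelian category has a unique enhancement up to quasi-equivalence \cite{CNS}; for $\alpha=1$ our case is already in \cite{LO}. So the two Fukaya categories are Morita equivalent, and the first part applies.
\end{proof}

\subsection{Tori which the Fukaya category does not distinguish}

\begin{proof}[Proof of Theorem \ref{t:no}]
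(1) Use the fibration with $F=\{s=0\}$, and let $L$ be any brane. By Proposition \ref{p:finite}, the cohomology sheaves of $\cE(L)$ have finite length. Its endomorphism algebra is $H^*(L;\Lambda)$, which is $\Lambda$ in degree zero and vanishes in negative degrees.

We recall why this makes $\cE(L)$ a shifted skyscraper sheaf. Being indecomposable, it is supported at one point. There is then a non-zero map from its top cohomology sheaf to its bottom one, factoring through the residue field. This gives a non-zero endomorphism, which has negative degree unless $\cE(L)$ is a shifted sheaf. For a sheaf the same endomorphism must be invertible, so the sheaf has length one.

Thus any two branes are either orthogonal or isomorphic up to shift. The endomorphism $A_\infty$-algebra of each is that of the residue field of $\Lambda[[x_1,\dots,x_n]]$, the formal exterior algebra. There are at least $2^{\aleph_0}$ classes, because distinct fibres are disjoint. There are at most $|Y(\Lambda)|=2^{\aleph_0}$. This proves (1).

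We record a consequence: \textit{for $\w$ as in (1) and any brane $L$, the restriction $H^2(M;\R)\to H^2(L;\R)$ is non-zero.} Suppose $\w(v,\cdot)$ is exact on $L$. Then the translates $L+tv$ form an exact isotopy of branes, so their mirrors are isomorphic. The point of $B$ below the support of $\cE(L)$ is thus fixed by translation by $tv$ for all $t$, which forces $v\in F$.

So the kernel of $H^1(M;\R)\to H^1(L;\R)$ has dimension at most $n$. But $H^*(L;\Lambda)$ is an exterior algebra on $n\geq2$ classes of degree one. Hence restriction is onto in degree one, and then also onto $H^2(L;\R)\ne0$.

(2) Suppose $L$ is a brane. The kernel of $H^2(M;\R)\to H^2(L;\R)$ is a rational subspace containing $[\w]$. By hypothesis it is everything.

Let $\w'$ be a constant form close to $\w$. Then $\w'|_L=d\beta|_L$ for a one-form $\beta$ on $M$, which we may take to depend linearly on $\w'-\w$. So $\w'-d\beta$ is close to $\w$, tames $J_L$, and vanishes on $L$. By Moser's theorem it is isotopic to $\w'$. The Maslov class stays zero along the deformation. Hence $(M,\w')$ contains a brane $L'$ which is smoothly isotopic to $L$.

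Rational forms are dense and have rational Lagrangian subspaces. Perturb such a form generically while keeping one of these subspaces Lagrangian. In this way we can choose $\w'$ to be as in (1), in a suitable integral basis. The consequence recorded above shows that $H^2(M;\R)\to H^2(L';\R)$ is non-zero, a contradiction.

Finally, a symplectomorphism acts on cohomology through the countable group $GL(2n,\Z)$. So each symplectomorphism class contains only countably many constant forms. Each of the two families has uncountably many members of one fixed volume; in (1), fix $Q$ and vary $b$.
\end{proof}

\end{document}
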